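# On rational approximations to quotients of power sums: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corvaja and Zannier proved a Thue-type inequality for the values of a quotient of two power sums. We obtain it from a single application of the Subspace Theorem, to points whose coordinates have different orders of growth. No exceptional subspace has to be studied, and no lemma on denominators is needed. In a separate final remark we use a theorem of Levin to reach Roth's exponent, which they had asked for.

**Introduction.** By a theorem of Pourchet, if $a,b>1$ are coprime, the number of partial quotients of $(a/b)^n$ tends to infinity with $n$. Corvaja and Zannier [CZ] extended this to quotients of power sums, such as $(3^n-1)/(2^n-1)$. Their results on continued fractions all come from one approximation inequality, the Theorem below. A special case of it is Mahler's lower bound [M] for the distance from $(3/2)^n$ to the integers, so a tool of the strength of Ridout's theorem is to be expected in any proof.

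The proof in [CZ] has two stages. After the quotient has been approximated by a power sum $\eta$ with rational roots, the Subspace Theorem shows that infinitely many of the good approximations $p/q$ are values of another such power sum. A lower bound for the denominators of these values, proved by a second application of the Subspace Theorem with different linear forms, then forces its roots to be integers. Scremin [Sc] follows the same plan for expressions involving square roots. The related results of Kulkarni, Mavraki and Nguyen [KMN] and of Kumar and Prasad [KP], which allow algebraic roots, also use the Subspace Theorem repeatedly. So does the inductive proof of Evertse's general theorem [E], which contains the bound for denominators.

The obstacle to a proof in one stage is the possibility that $p/q=\eta(n)$ exactly. Such solutions lie on a hyperplane, where the Subspace Theorem says nothing. We remove this obstacle as follows. Once denominators are cleared, the error $q\eta(n)-p$ becomes a residue modulo $d^n$, for a fixed integer $d\ge2$. We take this residue as a coordinate, but *we represent the zero class by $d^n$ instead of $0$*. By the product formula, $d^n$ costs no more than the residue $1$ would. All the coordinates are now nonzero and each is negligible compared with the next, so no hyperplane can contain infinitely many of the points.

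We keep the notation of [CZ]. Let $\mathcal E_{\mathbf Q}$ be the ring of *power sums*
$$\gamma(n)=g_1r_1^n+\dots+g_sr_s^n\qquad(n\in\mathbf N),$$
with nonzero rational *coefficients* $g_i$ and distinct positive rational *roots* $r_i$. Those whose roots are all integers, together with $0$, form a subring $\mathcal E$. The largest root of $\gamma$ is written $\ell(\gamma)$, and $\ell(0)=0$. For $\gamma\ne0$, the ratio $\gamma(n)/\ell(\gamma)^n$ has a finite nonzero limit.

**Theorem** (Corvaja–Zannier). *Let $\alpha,\beta$ be nonzero elements of $\mathcal E$ such that no $\zeta\in\mathcal E$ satisfies $\ell(\alpha-\zeta\beta)<\ell(\beta)$. There are $k>0$ and $Q>1$, depending only on $\alpha,\beta$, such that, for each $\epsilon>0$ and all $n\ge n_0(\alpha,\beta,\epsilon)$,*
$$\left|\frac{\alpha(n)}{\beta(n)}-\frac pq\right|\ge q^{-k}e^{-\epsilon n}\qquad\text{for all }p,q\in\mathbf Z\text{ with }0<q<Q^n.\tag{1}$$

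**Remarks.** (i) The proof gives $k=h+1$, where $h$ is the number of non-integral roots greater than $1$ in the expansion of $\alpha/\beta$. The exponent in [CZ] is $3$ plus the total number of terms in a longer expansion.

(ii) Two ingredients are borrowed, and both are worked out in full below. The expansion by a geometric series is that of [CZ, Lemma 1]. The placing of a linear form at the primes dividing $d$ is modelled on the proof of [CZ, Lemma 2], in the tradition of [E]. Our contribution is the extra coordinate, chosen so as never to vanish, which lets this one computation prove the whole Theorem.

**Proofs.** The hypothesis on $\alpha,\beta$ enters only through the following division.

**Lemma.** *For $\alpha,\beta$ as in the Theorem, there are $\eta\in\mathcal E_{\mathbf Q}\setminus\mathcal E$, with all roots $\ge1$, and $t\in(\frac12,1)$, such that $\alpha(n)/\beta(n)=\eta(n)+O(t^n)$.*

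*Proof.* Let $cb^n$ be the dominant term of $\beta$ and put $\rho(n)=1-\beta(n)/(cb^n)$, so that $\ell(\rho)<1$. For $R\ge1$ and large $n$,
$$\frac{\alpha(n)}{\beta(n)}=\frac{\alpha(n)}{cb^n}\sum_{j=0}^{R-1}\rho(n)^j+\frac{\alpha(n)}{\beta(n)}\rho(n)^R.\tag{2}$$
Fix $R$ so large that the last term decays exponentially. The first term on the right lies in $\mathcal E_{\mathbf Q}$; let $\eta$ be its part with roots $\ge1$. The estimate then holds for any $t<1$ close enough to $1$. It gives $\ell(\alpha-\eta\beta)\le t\,\ell(\beta)<\ell(\beta)$, so $\eta\notin\mathcal E$. ∎

The only result quoted in the proof of the Theorem is the following theorem of Schmidt and Schlickewei [S, Theorem 1E, p. 178], in the same form as it is used in [CZ]. For a prime $v$ we normalize $|v|_v=1/v$, and $|\cdot|_\infty$ is the ordinary absolute value.

**Subspace Theorem.** *Let $S$ consist of $\infty$ and finitely many primes, and let $\delta>0$. For each $v\in S$ let $L_{0v},\dots,L_{hv}$ be independent linear forms in $X_0,\dots,X_h$ over $\mathbf Q$. Then finitely many proper subspaces of $\mathbf Q^{h+1}$ contain all nonzero $\mathbf x\in\mathbf Z^{h+1}$ with*
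$$\prod_{v\in S}\prod_{i=0}^h|L_{iv}(\mathbf x)|_v\le\Big(\max_i|x_i|\Big)^{-\delta}.$$

*Proof of the Theorem.* Take $\eta$ and $t$ from the Lemma. Write the non-integral roots of $\eta$ as $a_1/d,\dots,a_h/d$, in increasing order and with least common denominator $d$. Then $h\ge1$ and
$$2\le d<a_1<\dots<a_h,\qquad\gcd(d,a_1,\dots,a_h)=1.$$
Let $m\geq 1$ be a common denominator of the coefficients of $\eta$. Then $md^n\eta(n)$ is an integer congruent to $c_1a_1^n+\dots+c_ha_h^n$ modulo $d^n$, for fixed nonzero integers $c_i$.

Let $S$ consist of $\infty$ and the primes dividing $da_1\cdots a_h$, and put $|x|_S=\prod_{v\in S}|x|_v$. Thus $|x|_S\le|x|$ for every integer $x$, and $|d|_S=|a_i|_S=1$.

Set $k=h+1$ and fix $Q>1$ with $tQ^k<1$. Since (1) gets stronger as $\epsilon$ decreases, we may assume $tQ^k\le e^{-\epsilon}$. Suppose that (1) fails for infinitely many $n$, and choose an offending pair $p,q$ for each. From now on $n$ tends to infinity through these values, and implied constants do not depend on $n$. Since $q<Q^n$, we have
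$$d^{-n}\le t^n\le q^{-k}e^{-\epsilon n},\qquad\text{and hence}\qquad|q\eta(n)-p|\ll q^{-h}e^{-\epsilon n}.\tag{3}$$

Define the integer
$$z=\begin{cases}md^n\,(q\eta(n)-p)&\text{if }q\eta(n)\ne p,\\ d^n&\text{if }q\eta(n)=p.\end{cases}$$
For large $n$ it satisfies
$$z\equiv q\sum_{i=1}^hc_ia_i^n\pmod{d^n},\qquad0<|z|\le d^n,\qquad|z|_S\ll d^nq^{-h}e^{-\epsilon n}.\tag{4}$$
Indeed, in both cases $z\equiv md^n(q\eta(n)-p)$ modulo $d^n$, which gives the congruence. In the first case both upper bounds follow from the second half of (3). In the second case $|z|_S=1$, and the first half of (3) applies.

Now put
$$\mathbf x=(z,\,qa_1^n,\dots,qa_h^n),\qquad L=X_0-c_1X_1-\dots-c_hX_h.$$
For each prime $v\mid d$ choose one index $j\ge1$ with $v\nmid a_j$, and set $L_{jv}=L$. For all other pairs $(i,v)$ set $L_{iv}=X_i$. The forms at each place are independent, because $c_j\ne0$. We collect the factors of the double product form by form.

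- The form $X_0$ occurs at every place of $S$ and contributes $|z|_S$.
- The form $L$ occurs once at each prime dividing $d$. Since $d^n$ divides $L(\mathbf x)$, it contributes at most $d^{-n}$.
- For $i\ge1$, the form $X_i$ occurs at every place of $S$ except some primes at which $|a_i|_v=1$. Since $|q|_v\le1$ at all primes, it contributes at most $q\,|a_i^n|_S=q$.

By (4), therefore,
$$\prod_{v\in S}\prod_{i=0}^h|L_{iv}(\mathbf x)|_v\le|z|_S\,d^{-n}q^h\ll e^{-\epsilon n}.$$
As $\max_i|x_i|\le(Qa_h)^n$, the Subspace Theorem applies for large $n$, with any fixed positive $\delta<\epsilon/\log(Qa_h)$. Hence a fixed nontrivial relation $\lambda_0x_0+\dots+\lambda_hx_h=0$ holds for infinitely many $n$.

But no $x_i$ is zero, and $x_i/x_{i+1}\to0$ for $0\le i<h$, because $0<|z|\le d^n$ and $d<a_1<\dots<a_h$. So the last term of the relation with $\lambda_i\ne0$ dominates the others, and the sum is nonzero for large $n$. This contradiction proves the Theorem. ∎

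**Final remark.** In [CZ, Remark (v)] it is asked whether one can take $k=2$, or at least $k$ independent of $\alpha,\beta$. The proof above gives $k=2$ when $h=1$, for instance for $(3^n-1)/(2^n-1)$. The general case can be settled at the price of a second deep result, on which nothing above depends.

The ring $\mathcal E$ is the polynomial ring over $\mathbf Q$ in $2^n,3^n,5^n,\dots$, so it has unique factorization. A special case of Levin's theorem ([L, Theorem 1.11]; see also [GW, Theorem 1.7(i)]) reads: *if $U,V\in\mathcal E$ have integer coefficients and are coprime in $\mathcal E$, then for each $\epsilon>0$ we have $\gcd(U(n),V(n))\le e^{\epsilon n}$ for all large $n$.* We combine it with the device, familiar from [BCZ] and [CZ2], of multiplying one small linear form by many monomials.

**Proposition.** *The Theorem holds with $k=2$ and any $Q\in(1,2)$.*

*Proof.* We may assume $Qe^\epsilon<2$. Suppose that (1), with $k=2$, fails for infinitely many $n$, and choose $p,q$ for each. Taking $R$ large in (2), we find $\theta(n)=\sum g_ir_i^n$ in $\mathcal E_{\mathbf Q}$ with $\alpha(n)/\beta(n)=\theta(n)+O(4^{-n})$. Then $y=p-q\theta(n)$ satisfies $q|y|\ll e^{-\epsilon n}$.

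Let $S$ now consist of $\infty$ and the primes occurring in the $r_i$, and let the integer $C$ bound the absolute values of their exponents there. Let $A$ be the set of products of these primes with all exponents in $[C,C+N)$. Define $B$ likewise with $[0,2C+N)$. Then $r_iA\subset B$ for all $i$, and $|B|/|A|\to1$ as $N\to\infty$. Fix $N$ with $2^{|B|-|A|}\le e^{\epsilon|A|/2}$.

Consider the integer point with coordinates $Y_a=pa^n$ $(a\in A)$ and $X_b=qb^n$ $(b\in B)$. Its size is at most exponential in $n$. At each place of $S$ use the coordinate forms, except that at $\infty$ each $Y_a$ is replaced by $Y_a-\sum_ig_iX_{ar_i}$, whose value is $ya^n$. These forms are independent, and the double product is at most
$$|y|^{|A|}q^{|B|}=(q|y|)^{|A|}\,q^{|B|-|A|}\ll e^{-\epsilon|A|n/2}.$$
The Subspace Theorem gives $U,V\in\mathcal E$, not both zero, with $pU(n)=qV(n)$ for infinitely many $n$. Since $q\ne0$, we have $U\ne0$. So $p/q=V(n)/U(n)$ infinitely often, and we may take $U,V$ coprime and with integer coefficients.

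If $U$ is constant, then $\zeta=V/U$ lies in $\mathcal E$ and $|\alpha(n)/\beta(n)-\zeta(n)|<e^{-\epsilon n}$ infinitely often. This gives $\ell(\alpha-\zeta\beta)<\ell(\beta)$, which is excluded. Otherwise $\ell(U)\ge2$, and Levin's theorem yields
$$q\ge\frac{|U(n)|}{\gcd(U(n),V(n))}\gg2^ne^{-\epsilon n},$$
which contradicts $q<Q^n$. ∎

The example $(3/2)^n$ shows that no $Q>2$ is admissible in general.
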